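\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Optimal exponents in the ASIP]{Almost sure invariance principle via Gou\"ezel's approach: optimal exponents and an obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a vector-valued almost sure invariance principle (ASIP) for non-stationary sequences bounded in $L^p$, $p>2$, with no assumption on the covariance matrices. Under Gou\"ezel's condition on characteristic functions the error exponent is $\max(1/p,1/4)$. Under a stronger form of this condition it is $1/p$, which is optimal. The stronger form holds for cocycles of transfer operators with a spectral gap. This lowers the error in the quenched ASIP for random Anosov, billiard and piecewise expanding maps from $o(n^{1/4+\delta})$ to $o(n^{\delta})$, for every $\delta>0$. We also show that Gou\"ezel's condition alone cannot give an exponent below $1/8$.
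\end{abstract}

\maketitle

\section{Introduction}

\subsection{Almost sure invariance principle (ASIP)}
Let $A_1,A_2,\ldots$ be centered random vectors in $\R^d$ and set $S_n=A_1+\dots+A_n$. We say that the ASIP holds with \emph{exponent} $\alpha$ if the sequence can be coupled with independent centered Gaussian vectors $Z_1,Z_2,\ldots$ so that, for every $\delta>0$,
\[
\Big|S_n-\sum_{j=1}^nZ_j\Big|=o(n^{\alpha+\delta})\quad\text{almost surely.}
\]
For independent identically distributed summands in $L^p$ the best exponent is $1/p$. This is due to Koml\'os, Major and Tusn\'ady~\cite{KMT} for $d=1$; see~\cite{Zai} for vectors.

\subsection{Spectral approach for ASIP}
Gou\"ezel~\cite{GO} introduced a decoupling condition on characteristic functions, recalled below as~\eqref{H}. For sequences bounded in $L^p$, $p>2$, whose covariances are close to those of a stationary sequence, he obtained the exponent
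\[
a_p=\frac14+\frac1{4(p-1)}.
\]
Dragi\v cevi\'c and Hafouta~\cite[Theorem 2.1]{DH} obtained the same exponent for $p>4$, assuming only that $\Cov(S_n)\ge cn\,\mathrm{Id}$ for large $n$. We know of no smaller exponent under~\eqref{H}.

\subsection{ASIP for time series and deterministic dynamical systems}
Exponents below $1/4$ are known for processes with more structure. Berkes, Liu and Wu~\cite{BLW} reached $1/p$ for stationary real functions of an i.i.d.\ sequence. Karmakar and Wu~\cite{KW} treated non-stationary vector-valued functions of an i.i.d.\ sequence, under a uniform lower bound on the covariance of every long block. Merlev\`ede and Rio~\cite{MR} obtained a logarithmic error for geometrically ergodic Markov chains. Cuny, Dedecker, Korepanov and Merlev\`ede~\cite{CDKM,CDKM2} obtained nearly optimal errors for real observables of nonuniformly expanding and hyperbolic maps, by means of a Markov coding. A representation of this kind is not provided by the spectral approach.

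\subsection{ASIP for random dynamical systems}
Consider compositions
\[
T_\omega^n=T_{\sigma^{n-1}\omega}\circ\dots\circ T_{\sigma\omega}\circ T_\omega
\]
driven by a measure-preserving map $\sigma$. Scalar ASIPs for sequential and random maps were proved in~\cite{HNTV,DFGV}. The quenched vector-valued ASIP with exponent $1/4$ is~\cite[Theorem 4.18]{DH}. Dolgopyat and Hafouta~\cite{DoH} later obtained the error $o(\Var(S_n)^{1/4+\delta})$ for real observables of sequential expanding and Axiom~A maps, with no growth assumption on the variance. Recent results for Markov chains in a random environment~\cite{Haf} also stop at $1/4$.

\subsection{Contributions of the present paper}
The natural conjecture is that~\eqref{H} gives the exponent $1/p$, whatever the covariances are. We prove this for $p\le4$, disprove it for $p>8$, and show that it becomes true for all $p$ under a hypothesis that holds in the applications of~\cite{DH}. More precisely:
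\begin{itemize}
\item Under~\eqref{H} alone, the ASIP holds with exponent $\max(1/p,1/4)$. This is smaller than $a_p$ for every finite $p>2$ (Theorem~\ref{main}).
\item Under a stronger condition~\eqref{Hp}, it holds with the optimal exponent $1/p$ (Theorem~\ref{main}). Condition~\eqref{Hp} holds for exponentially $\beta$-mixing sequences, and for sequences coded by analytic operators with a spectral gap.
\item The quenched ASIP of~\cite{DH} holds with exponent $0$ in place of $1/4$, and the asymptotic covariance may be degenerate (Theorem~\ref{rds}).
\item Some sequences satisfy all the hypotheses of~\cite[Theorem 2.1]{DH}, for every finite $p$, and admit no exponent below $1/8$ (Theorem~\ref{counter}).
\end{itemize}
Two questions are left open. For $p>4$, the best exponent under~\eqref{H} alone is only located between $\max(1/p,1/8)$ and $1/4$. We also do not determine the subpolynomial factors, so we do not prove an $O(\log n)$ bound for bounded sequences.

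The proofs in~\cite{GO,DH} delete gaps between blocks and apply Zaitsev's theorem to what remains. The deleted gaps produce the exponent $1/4$. We keep the dependence between neighboring blocks, and transport the vector of all dyadic sums to a Gaussian vector along a single interpolation. The main point is to choose the velocity of this transport according to the spectral decomposition of the covariance matrix. This makes every coordinate of the velocity small, however degenerate the covariance is.

Several tools are borrowed. Smoothing by noise with compactly supported characteristic function comes from~\cite{GO}, and dyadic sums from~\cite{KMT}. Cumulant expansions along a Gaussian interpolation go back to Barbour~\cite{Bar}; see also~\cite{BvH}. Transport bounds through Gaussian integration by parts appear in~\cite{LNP,Bon}. Our splitting of the cumulant tensors imitates Bony's paraproduct, and cutting time into pieces of comparable variance is a standard device, used for instance in~\cite{DoH}.

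\subsection{Organization of the paper}
Section~\ref{Statement} contains the abstract results, and Section~\ref{Proof} the proof of Theorem~\ref{main}. In Section~\ref{Random} we verify~\eqref{Hp} for transfer operators and deduce the quenched ASIP. Section~\ref{Examples} lists the dynamical examples and proves Theorem~\ref{counter}.

\section{The ASIP in the nonstationary setup}\label{Statement}

Given $n,m,k\in\N$ and integers $1\le b_1<\dots<b_{n+m+1}$, consider the block sums
\[
X_j=\sum_{\ell=b_j}^{b_{j+1}-1}A_\ell\quad(j\le n),\qquad
X_j=\sum_{\ell=b_j+k}^{b_{j+1}+k-1}A_\ell\quad(n<j\le n+m).
\]
Let $X'$ be an independent copy of $X$. For a bounded function $F$ put
\[
\Delta(F)=\E F(X_1,\dots,X_{n+m})-\E F(X_1,\dots,X_n,X'_{n+1},\dots,X'_{n+m}).
\]
Gou\"ezel's condition asks for constants $\varepsilon_0,C,c>0$ such that, for all these data and all $t_j\in\R^d$ with $|t_j|\le\varepsilon_0$,
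\begin{equation}\label{H}\tag{H}
\big|\Delta\big(e^{\ii\sum_jt_j\cdot x_j}\big)\big|\le C\big(1+\max_j(b_{j+1}-b_j)\big)^{C(n+m)}e^{-ck}.
\end{equation}
A bounded continuous function of $x_1,\dots,x_{n+m}\in\R^d$ is called \emph{$\varepsilon$-band-limited} if its distributional Fourier transform is supported in $\{t:\ |t_j|\le\varepsilon\text{ for all }j\}$. Our second condition asks that, for all $\varepsilon_0$-band-limited $F$,
\begin{equation}\label{Hp}\tag{H$^+$}
|\Delta(F)|\le C(b_{n+m+1}-b_1)^Ce^{-ck}\|F\|_\infty .
\end{equation}
It implies~\eqref{H}. Like~\eqref{H}, it involves only small frequencies. It holds for every exponentially $\beta$-mixing sequence, since then the inequality holds for all bounded $F$.

\begin{theorem}\label{main}
Let $2<p\le\infty$, and let $(A_n)$ be a centered $\R^d$-valued sequence that is bounded in $L^p$. Suppose that either
\[
\eqref{H}\text{ holds and }\alpha=\max\Big(\frac1p,\frac14\Big),\qquad\text{or}\qquad\eqref{Hp}\text{ holds and }\alpha=\frac1p .
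\]
Then $(A_n)$ can be coupled with independent centered, possibly degenerate, Gaussian vectors $(Z_n)$ so that, for every $\delta>0$,
\begin{align}
\Big|S_n-\sum_{j\le n}Z_j\Big|&=o(n^{\alpha+\delta})\quad\text{almost surely},\label{as}\\
\Big\|\max_{k\le n}\Big|S_k-\sum_{j\le k}Z_j\Big|\Big\|_{L^2}&=O(n^{\alpha+\delta}),\label{L2}\\
\Big|\Cov(S_n)-\Cov\Big(\sum_{j\le n}Z_j\Big)\Big|&=O(n^{2\alpha+\delta}).\label{cov}
\end{align}
\end{theorem}

\begin{theorem}\label{counter}
There is a sequence $(A_n)$ of pairwise independent standard normal variables that satisfies~\eqref{H} and has the following property. No coupling with a centered Gaussian sequence $(Z_n)$ satisfies
\[
\Big|S_n-\sum_{j\le n}Z_j\Big|=o\big(n^{1/8}(\log n)^{-1/2}\big)\quad\text{almost surely.}
\]
\end{theorem}

\begin{remark}
The exponent $1/p$ cannot be lowered, even for i.i.d.\ variables. Suppose that the error is almost surely $O(n^\beta)$, with $\beta>0$. Then $Z_n/n^\beta$ is bounded in probability, hence in $L^2$. It follows that $Z_n$, and therefore $A_n$, is almost surely $O(n^\beta\log n)$. By the Borel--Cantelli lemma, $A_1\in L^q$ for all $q<1/\beta$.
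\end{remark}

\begin{remark}
When $d=1$, write $\sum_{j\le n}Z_j$ as a Brownian motion $B$ evaluated at the time $\Var(\sum_{j\le n}Z_j)$. Then~\eqref{as}, \eqref{cov} and the Borel--Cantelli lemma give $|S_n-B(\Var S_n)|=o(n^{\alpha+\delta})$ almost surely.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{Proof}

\subsection{Conventions}
In this section $N$ is a large power of $2$. We write $x\lesssim y$ if $x\le C_\delta N^\delta y$ for every $\delta>0$. A quantity is \emph{negligible} if it is $O(N^{-R})$ for every $R$. Constants may depend on fixed parameters, such as a degree or the order of a moment, but not on indices, intervals or test functions. If each of $N^{O(1)}$ random variables satisfies $\|\cdot\|_{L^q}\lesssim y$ for all finite $q$, then so does their maximum.

We use the following standard properties of $\varepsilon$-band-limited functions. They are preserved by translation, differentiation, averaging and freezing of variables. Bandwidths add under multiplication. Bernstein's inequality $\|\partial^\beta F\|_\infty\le\varepsilon^{|\beta|}\|F\|_\infty$ holds.

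Fix a smooth even probability density on $\R^d$ supported in the ball of radius $1/2$, and let $\chi$ be the square of its Fourier transform. Then $\chi$ is a $1$-band-limited Schwartz function and $0\le\chi\le\chi(0)=1$. Let $V$ be a random vector with density proportional to $\chi$. It is centered, it has all moments, and its characteristic function vanishes outside the unit ball. The letters $V_j$, $V_I$ denote independent copies of $V$, independent of everything else.

For $n=2^{h-1}$, consider the $2n-1$ dyadic subintervals $I$ of $\{1,\dots,n\}$. Each index lies in exactly $h$ of them. Define
\[
\Psi:(\R^d)^n\to\R^D,\qquad\Psi x=\Big(\sum_{j\in I}x_j\Big)_I,\qquad D=d(2n-1).
\]
Given $\varepsilon_1>0$, put $W=(hV_I/\varepsilon_1)_I$. If $f$ is bounded and measurable, $|c|\le1$ and $y\in\R^D$, then
\begin{equation}\label{smooth}
x\mapsto\E f(c\Psi x+y+W)\quad\text{is $\varepsilon_1$-band-limited.}
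\end{equation}
Finally, $\cW(\xi,\xi')$ is the minimum of $\big\||\xi-\xi'|_\infty\big\|_{L^2}$ over all couplings of $\xi$ and $\xi'$. This is a Wasserstein distance, so it satisfies the triangle inequality.

\subsection{A coupling for almost one-dependent vectors}
Let $n=2^{h-1}\le N$, $1\le a\le N$, and fix $\varepsilon_1>0$. In this subsection and the next, $X=(X_1,\dots,X_n)$ is any family of centered vectors in $\R^d$, depending on $N$, with the following two properties.
\begin{itemize}
\item[(M)] $\|X_j\|_{L^q}\le C_qa$ for all $j$ and all finite $q$.
\item[(D)] If $1<i<n$ and $F$ is $2\varepsilon_1$-band-limited with $|F|\le1$, then
\[
\Delta_i(F):=\E F(X_{<i},X_{>i})-\E F(X_{<i},X'_{>i})
\]
is negligible. Here $X'$ is an independent copy of $X$.
\end{itemize}

\begin{proposition}\label{core}
Let $Z$ be a centered Gaussian vector with the same covariance as $X$. Then $\cW(\Psi X,\Psi Z)\lesssim a$.
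\end{proposition}

We need four lemmas. The letter $\kappa$ denotes joint cumulants.

\begin{lemma}\label{factor}
{\rm(a)} Let $I$ be an interval, and let $P$ be a monomial in the variables $x_j$, $j\in I$. Let $P'$ be a monomial and $G$ an $\varepsilon_1$-band-limited function with $|G|\le1$, both in the variables $x_j$ with $\dist(j,I)\ge2$. If the degrees are bounded, then
\[
\E[(PP'G)(X)]-\E[P(X)]\,\E[(P'G)(X)]\quad\text{is negligible.}
\]
{\rm(b)} For fixed $k$, a joint cumulant of coordinates of $X_{j_1},\dots,X_{j_k}$ is negligible unless the set $\{j_1,\dots,j_k\}$ is an interval.
\end{lemma}

\begin{proof}
Suppose that $x^\beta G$ does not depend on $x_i$. The function $\varphi(t)=\Delta_i(e^{\ii t\cdot x}G)$ is negligible for $|t|\le\varepsilon_1$. By (M), its derivatives of order $|\beta|+1$ are $O(N^{|\beta|+1})$. Approximate $\partial^\beta\varphi(0)$ by a finite difference of step $N^{-K}$. This shows that $\Delta_i(x^\beta G)$ is $O(N^{|\beta|+1-K})$ up to a negligible term. Since $K$ is arbitrary, $\Delta_i(x^\beta G)$ is negligible.

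Apply this at the left neighbor of $I$, to replace the variables to the left of $I$ by an independent copy. Freeze that copy and apply it at the right neighbor of $I$, to factor out $\E P(X)$. Apply it once more to restore the original variables on the left. This proves (a). Part (b) follows from (a) with $G=1$, because a cumulant is a polynomial in the moments that vanishes when the variables split into two independent groups.
\end{proof}

By linearity, Lemma~\ref{factor} extends to polynomials of bounded degree with coefficients of size $N^{O(1)}$. In the next two lemmas, $\eta_j=R_jX_j$ for linear maps $R_j:\R^d\to\R^D$, and $\eta_J=\sum_{j\in J}\eta_j$.

\begin{lemma}\label{moment}
Suppose that $\|R_j\|\le1/a$ for all $j$, and that $\|\eta_{J'}\|_{L^2}\le C$ for all subintervals $J'$ of an interval $J$. Then $\|\eta_J\|_{L^q}\lesssim1$ for all finite $q$.
\end{lemma}

\begin{proof}
Let $q\ge4$ be even. Let $u_i$ be the maximum of $\|\eta_{J'}\|_{L^q}$ over the subintervals with fewer than $2^i$ elements, so that $u_0=0$. Such a subinterval consists of two intervals $J_1,J_2$ with fewer than $2^{i-1}$ elements, separated by one index. Put $x=|\eta_{J_1}|$ and $y=|\eta_{J_2}|$. Then
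\[
(x+y)^q\le2(x^q+y^q)+C_q(x^{q-2}y^2+x^2y^{q-2}).
\]
By Lemma~\ref{factor}, $\E(x+y)^q\le4u_{i-1}^q+C_q'u_{i-1}^{q-2}+1\le5u_{i-1}^q+C_q''$. Hence $u_i\le5^{1/q}u_{i-1}+O(1)$, and $u_h=O(hN^{3/q})$. The lemma follows since $q$ can be taken arbitrarily large.
\end{proof}

The next estimate replaces the usual lower bounds on covariances.

\begin{lemma}\label{HS}
Let $N^{-C}\le b\le1$ and $\|R_j\|\le b/a$, and suppose that $\eta=\sum_j\eta_j$ satisfies $\Cov(\eta)\le\mathrm{Id}$. Let $U=\sum_jt_j\cdot X_j$ with $|t_j|\le N^C$. For fixed $m\ge2$, the $m$-tensor $M=\kappa(U,\eta,\dots,\eta)$ has Hilbert--Schmidt norm
\[
\|M\|_{HS}\lesssim b^{m-1}(1+\|U\|_{L^2}).
\]
\end{lemma}

\begin{proof}
Let $E\subset\R^D$ be a subspace of dimension $e\ge1$. Let $T\in E^{\otimes m}$ satisfy $|T(v_1,\dots,v_m)|\le\mu$ for all unit vectors $v_s$. We first show that
\begin{equation}\label{flat}
|\langle M,T\rangle|\lesssim\mu\sqrt e\,b^{m-1}(1+\|U\|_{L^2}).
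\end{equation}
We may assume that $\mu=1$, and replace $\eta_j$ by its projection on $E$. Then $\E|\eta|^2\le e$.

Put $K=2C_2^2+1$, with $C_2$ as in (M). Partition $\{1,\dots,n\}$ from left to right into intervals $J_1,\dots,J_L$, closing an interval as soon as $\E|\eta_{J_i}|^2\ge Kb^2$. The last interval may stay below this threshold. Every subinterval $J'$ of a $J_i$ has $\|\eta_{J'}\|_{L^2}=O(b)$. So Lemma~\ref{moment} gives $\|\eta_{J_i}\|_{L^q}\lesssim b$ for all $q$. The covariance of $\eta_j$ and $\eta_{j'}$ is negligible when $|j-j'|\ge2$. Therefore
\[
e+1\ge\sum_i\E|\eta_{J_i}|^2-2(L-1)C_2^2b^2\ge(L-1)b^2,
\]
and $L\le3e/b^2$.

Now expand
\[
\langle M,T\rangle=\sum_{i_1,\dots,i_m}\big\langle\kappa(U,\eta_{J_{i_1}},\dots,\eta_{J_{i_m}}),T\big\rangle .
\]
By Lemma~\ref{factor}(b), the terms with $\max_s i_s-\min_s i_s>m$ are negligible. In each remaining term, write the cumulant in terms of moments and keep outside the moment that contains $U$. The term becomes $\E[UQ]$, where $Q$ is a polynomial in $\eta_{J_{i_1}},\dots,\eta_{J_{i_m}}$. By H\"older's inequality,
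\[
\|Q\|_{L^2}\le C_m\prod_s\|\eta_{J_{i_s}}\|_{L^{2m}}\lesssim b^m .
\]
Let $Q_i$ be the sum of these polynomials over the boundedly many tuples with $\min_si_s=i$. It depends only on the variables indexed by $J_i\cup\dots\cup J_{i+m}$. Thus $\Cov(Q_i,Q_{i'})$ is negligible when $|i-i'|>m+1$, and
\[
\Var\Big(\sum_iQ_i\Big)\lesssim Lb^{2m}\le3e\,b^{2m-2}.
\]
Since $\E U=0$, the Cauchy--Schwarz inequality gives~\eqref{flat}.

Finally, let $T$ be any symmetric $m$-tensor with $\|T\|_{HS}=1$. The $s$-th singular value of the map $v\mapsto T(v,\cdot,\dots,\cdot)$ is at most $s^{-1/2}$. Let $\Pi_i$ be the orthogonal projection on the span of its first $\min(2^i,D)$ right singular vectors, and let $\Pi_{-1}=0$. Then $T$ is the sum of the $O(\log N)$ tensors
\[
T_i=T(\Pi_i\,\cdot,\dots,\Pi_i\,\cdot)-T(\Pi_{i-1}\,\cdot,\dots,\Pi_{i-1}\,\cdot).
\]
By telescoping, $T_i$ is a sum of $m$ terms, each having $\Pi_i-\Pi_{i-1}$ in one slot. As $T$ is symmetric, \eqref{flat} applies to $T_i$ with $e\le2^i$ and $\mu=m2^{-(i-1)/2}$. Summing over $i$ proves the lemma, because $M$ is symmetric.
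\end{proof}

Let $X_\nu$ be one of the $dn$ real coordinates of $X$. For a multi-index $\beta$, let $\kappa_{\nu,\beta}$ be the joint cumulant of $X_\nu$ and of the coordinates listed, with multiplicity, by $\beta$.

\begin{lemma}\label{expansion}
Fix $r\in\N$ and let $0<\tau\le1/a$. Let $F$ be $\varepsilon_1$-band-limited, with $\|\partial^\beta F\|_\infty\le\tau^{|\beta|}$ for $|\beta|\le r+1$. Then, up to a negligible term,
\[
\E[X_\nu F(X)]=\sum_{1\le|\beta|\le r}\frac{\kappa_{\nu,\beta}}{\beta!}\,\E\,\partial^\beta F(X)+O\big(a(a\tau)^{r+1}\big).
\]
\end{lemma}

\begin{proof}
Let $X_\nu$ be a coordinate of $X_j$, and put $\mathcal N=\{i:|i-j|\le r+1\}$. By Lemma~\ref{factor}(b), we may restrict the sum to $\beta$ supported in $\mathcal N$. Let $\Lambda(F)$ be $\E[X_\nu F(X)]$ minus this restricted sum. By the usual recursion between moments and cumulants, $\Lambda$ vanishes on polynomials in $x_{\mathcal N}$ of degree at most $r$.

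Taylor's formula in the variables $x_{\mathcal N}$ gives
\[
F(x)=\sum_{|\gamma|\le r}x_{\mathcal N}^\gamma\,G_\gamma(x_{\mathcal N^c})+F_1(x).
\]
Each $G_\gamma$ is $\varepsilon_1$-band-limited and bounded by $1$. For $\beta$ supported in $\mathcal N$ with $|\beta|\le r$, we have $|\partial^\beta F_1|\le C_r\tau^{r+1}|x_{\mathcal N}|^{r+1-|\beta|}$. Since $\kappa_{\nu,\beta}=O(a^{|\beta|+1})$, it follows that $\Lambda(F_1)=O(a(a\tau)^{r+1})$.

Fix $\gamma$. Let $I$ be the largest interval that contains $j$ and is contained in $\{j\}\cup\operatorname{supp}\gamma$. Its neighbors lie in $\mathcal N\setminus\operatorname{supp}\gamma$. Hence $x_{\mathcal N}^\gamma G_\gamma=PP'G_\gamma$, with $P$ and $P'$ as in Lemma~\ref{factor}(a). If $\beta$ involves a neighbor of $I$, then $\partial^\beta(PP'G_\gamma)=0$. If it involves no neighbor but is not supported in $I$, then $\kappa_{\nu,\beta}$ is negligible. So only the $\beta$ supported in $I$ matter. Lemma~\ref{factor}(a) now shows that, up to a negligible term,
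\[
\Lambda(PP'G_\gamma)=\Lambda(P)\,\E[(P'G_\gamma)(X)]=0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{core}}
Fix $\epsilon\in(0,1)$ and put $\lambda=aN^\epsilon$. It suffices to prove that $\cW(\Psi X,\Psi Z)\lesssim\lambda$. Write $\xi=\Psi X$, $\zeta=\Psi Z$ and $\Gamma=\Cov(\xi)$. Let $G$ be a standard Gaussian vector in $\R^D$. Take $\xi,\zeta,G,W$ independent, and set
\[
Y_\theta=\sqrt{1-\theta}\,\xi+\sqrt\theta\,\zeta+\lambda G+W,\qquad\theta_0:=N^{-4}\le\theta\le1 .
\]
By (M), we have $\cW(\xi,Y_{\theta_0})\lesssim\lambda$ and $\cW(Y_1,\zeta)\lesssim\lambda$. It remains to compare $Y_{\theta_0}$ with $Y_1$.

\smallskip
\emph{Step 1: differentiation.}
Let $f$ be smooth with bounded derivatives and $|f|\le1$. Put $\bar f(y)=\E f(y+\lambda G+W)$ and $y_\theta=\sqrt{1-\theta}\,\xi+\sqrt\theta\,\zeta$. Gaussian integration by parts in $\zeta$ gives
\[
\frac d{d\theta}\E f(Y_\theta)=-\frac{\E\langle\xi,\nabla\bar f(y_\theta)\rangle}{2\sqrt{1-\theta}}+\frac12\E\langle\Gamma,\nabla^2\bar f(y_\theta)\rangle .
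\]
Because of the convolution with $\lambda G$, the derivatives of $\bar f$ of order $k$ along unit vectors are $O(\lambda^{-k})$. The columns $\Psi_\nu$ of $\Psi$ have length $\sqrt h$. Put $\tau=\sqrt h/\lambda$. By~\eqref{smooth}, conditionally on $\zeta$, Lemma~\ref{expansion} applies to a constant multiple of
\[
x\mapsto\tau^{-1}\big\langle\Psi_\nu,\nabla\bar f(\sqrt{1-\theta}\,\Psi x+\sqrt\theta\,\zeta)\big\rangle .
\]
Sum over $\nu$, and let $K_k$ be the $k$-th cumulant tensor of $\xi$. The term with $K_2=\Gamma$ cancels. Since $a\tau=\sqrt h\,N^{-\epsilon}$, we can choose $r=r(\epsilon)$ so that
\begin{equation}\label{derivative}
\frac d{d\theta}\E f(Y_\theta)=-\sum_{k=3}^{r+1}\frac{(1-\theta)^{(k-2)/2}}{2(k-1)!}\,\E\langle K_k,\nabla^kf(Y_\theta)\rangle+O\Big(\frac{N^{-12}}{\sqrt{1-\theta}}\Big),
\end{equation}
uniformly in $f$.

\smallskip
\emph{Step 2: the velocity.}
We claim that the sum in~\eqref{derivative}, with its sign, equals $\E\langle v_\theta,\nabla f(Y_\theta)\rangle$, where the random vector $v_\theta$ does not depend on $f$ and
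\begin{equation}\label{velocity}
\big\||v_\theta|_\infty\big\|_{L^q}\lesssim a/\theta\qquad\text{for all finite }q.
\end{equation}
Put $s_i=4^i\lambda^2$. Let $P_i$ be the spectral projection of $\Gamma+\lambda^2\mathrm{Id}$ for $[s_i,\infty)$. Then $P_0=\mathrm{Id}$, and only $O(\log N)$ of the $P_i$ are nonzero. Write
\[
K_k=\sum_i\big[K_k(P_i\,\cdot,\dots,P_i\,\cdot)-K_k(P_{i+1}\,\cdot,\dots,P_{i+1}\,\cdot)\big],
\]
and telescope each difference slot by slot. Both $K_k$ and $\nabla^kf$ are symmetric, so we may permute the slots in each term. Hence $\langle K_k,\nabla^kf\rangle$ is a sum of $O(\log N)$ terms $\langle\widetilde K,\nabla^kf\rangle$, where
\[
\widetilde K=K_k\big((P_i-P_{i+1})\,\cdot,P^{(2)}\cdot,\dots,P^{(k)}\cdot\big),\qquad P^{(l)}\in\{P_i,P_{i+1}\}.
\]

Let $\Sigma=\theta\Gamma+\lambda^2\mathrm{Id}$, and write $\sqrt\theta\,\zeta+\lambda G=\Sigma^{1/2}g$ with $g$ standard Gaussian. Put $m=k-1$, and let $H_m(g)$ be the Hermite tensor of order $m$. Integrating by parts $m$ times in $g$, we get
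\[
\E\langle\widetilde K,\nabla^kf(Y_\theta)\rangle=\sum_e\E\big[\langle M_e,H_m(g)\rangle\,\partial_ef(Y_\theta)\big].
\]
Here $e$ runs over the standard basis of $\R^D$, and $M_e=\widetilde K(e,\Sigma^{-1/2}\cdot,\dots,\Sigma^{-1/2}\cdot)$. By Gaussian hypercontractivity~\cite[Theorem 5.10]{Jan},
\[
\|\langle M_e,H_m(g)\rangle\|_{L^q}\le C_{m,q}\|M_e\|_{HS}.
\]
So~\eqref{velocity} will follow from the bound $\|M_e\|_{HS}\lesssim a/\theta$.

To prove it, set
\[
U=\langle(P_i-P_{i+1})e,\xi\rangle,\qquad\eta=\sqrt\theta\,P_i\Sigma^{-1/2}\xi .
\]
Then $\|U\|_{L^2}\le2\sqrt{s_i}$ and $\Cov(\eta)\le\mathrm{Id}$. On the range of $P_i$, the matrix $\Sigma$ is bounded below by $\sigma_i=\max(\theta s_i,\lambda^2)$. Thus Lemma~\ref{HS} applies with $b=a\sqrt{\theta h/\sigma_i}$. Projections do not increase Hilbert--Schmidt norms, so
\[
\|M_e\|_{HS}\le\theta^{-m/2}\|\kappa(U,\eta,\dots,\eta)\|_{HS}\lesssim\sqrt{\frac{s_i}\theta}\,\Big(a\sqrt{\frac h{\sigma_i}}\Big)^{m-1}\le\frac{a\sqrt h}\theta .
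\]
The last inequality uses $m\ge2$, $a\sqrt{h/\sigma_i}\le1$ and $\sigma_i\ge\theta s_i$. This proves the claim.

\smallskip
\emph{Step 3: the coupling.}
Let $B\subset\R^D$ be closed and nonempty, and let $\dist$ refer to the norm $|\cdot|_\infty$. By mollification, choose a smooth function $u$, with bounded derivatives, such that $|u-\dist(\cdot,B)|\le1$ and $|\nabla u|_1\le1$. Let $\psi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $|\psi'|\le2$. Put
\[
f_\theta=\psi\big(u-\lambda\log(\theta/\theta_0)\big).
\]
Then $\partial_\theta f_\theta=(\lambda/\theta)|\psi'|$ and $|\nabla f_\theta|_1\le|\psi'|$, with $\psi'$ evaluated at the same point. Steps 1 and 2 give
\[
\frac d{d\theta}\E f_\theta(Y_\theta)\ge-2\,\E\big(|v_\theta|_\infty-\lambda/\theta\big)_+-\frac{CN^{-12}}{\sqrt{1-\theta}} .
\]
The first term on the right is negligible by~\eqref{velocity}. Integrating, we obtain
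\[
\PP(Y_{\theta_0}\in B)\le\PP\big(\dist(Y_1,B)\le\rho\big)+CN^{-12},\qquad\rho=4\lambda\log N+3 .
\]
This holds for every closed $B$. By Strassen's theorem~\cite{Str}, there is therefore a coupling with $\PP(|Y_{\theta_0}-Y_1|_\infty>\rho)\le CN^{-12}$. Since $|Y_\theta|_\infty$ has $L^4$-norm $O(N^3)$, H\"older's inequality gives $\cW(Y_{\theta_0},Y_1)\le\rho+O(1)\lesssim\lambda$. \qed

\subsection{Decoupling and truncation}
We return to the sequence $(A_n)$ of Theorem~\ref{main}. Put $\gamma=1/2$ in the case~\eqref{H} and $\gamma=0$ in the case~\eqref{Hp}, so that $\alpha=\max(1/p,\gamma/2)$. Let $\ell=\ell_N$ be the smallest power of $2$ that is at least $N^\gamma(\log N)^2$. In both cases~\eqref{H} holds. It is shown in~\cite[(2.12)]{GO} that~\eqref{H} and boundedness in $L^p$ imply
\begin{equation}\label{decay}
|\Cov(A_j,A_{j+k})|\le Ce^{-ck}\qquad\text{for all }j\ge1,\ k\ge0 .
\end{equation}

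\begin{lemma}\label{decouple}
In the notation of Section~\ref{Statement}, suppose that all the blocks lie in $[1,2N]$. Let $F$ be $\varepsilon_0/2$-band-limited with $|F|\le1$. Then $\Delta(F)$ is negligible if $k\ge(n+m)(\log N)^2$. Under~\eqref{Hp}, it suffices that $k\ge(\log N)^2$.
\end{lemma}

\begin{proof}
The second assertion is immediate. For the first, fix $K\ge1$ and put $F_K(x)=F(x)\prod_j\chi(x_j/N^K)$. This function is $\varepsilon_0$-band-limited, and its $L^1$-norm is at most $(CN^{dK})^{n+m}$. Fourier inversion and~\eqref{H} give
\[
|\Delta(F_K)|\le\exp\big(C_K(n+m)\log N-ck\big),
\]
which is negligible. Moreover, $|\Delta(F-F_K)|\le CN^{-K}\sum_j\E|X_j|=O(N^{1-K})$, and $K$ is arbitrary.
\end{proof}

\begin{lemma}\label{split}
Let $p<\infty$. On an enlarged probability space we can write $A_k=\hat A_k+\check A_k$ for $k\le2N$, so that for every finite $q$ and every interval $J\subset[1,2N]$,
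\[
\Big\|\sum_{k\in J}\hat A_k\Big\|_{L^q}\lesssim\sqrt{|J|}+N^{1/p},\qquad\Big\|\sum_{k\le2N}|\check A_k|\Big\|_{L^2}\lesssim N^{1/p}.
\]
\end{lemma}

\begin{proof}
Put $b=N^{1/p}$, $g=\lceil(\log N)^3\rceil$ and $B_k=A_k+2V_k/\varepsilon_0$. Consider a fixed number of indices in $[1,2N]$ at mutual distances at least $g$. Lemma~\ref{decouple}, applied repeatedly, shows that the joint law of the corresponding $B_k$ is at negligible total variation distance from the product of its marginals. Define
\[
\check A_k=B_k1_{\{|B_k|>b\}}-\E\big[B_k1_{\{|B_k|>b\}}\big],\qquad\hat A_k=A_k-\check A_k .
\]
Then $\hat A_k+2V_k/\varepsilon_0$ is a centered function of $B_k$. It is bounded by $2b$ and has bounded variance. Split $J$ into $g$ arithmetic progressions of step $g$. On each of them, an even moment of the sum of these functions differs negligibly from its value for independent summands. Rosenthal's inequality, applied to these sums and to $\sum_{k\in J}V_k$, gives the first bound.

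Next, $R_k=|B_k|1_{\{|B_k|>b\}}$ satisfies $\E R_k\le Cb^{1-p}$ and $\E R_k^2\le Cb^{2-p}$. Since the $R_k$ are bounded in $L^p$ with $p>2$, the covariance of $R_k$ and $R_{k'}$ is negligible for $|k-k'|\ge g$. Hence
\[
\E\Big(\sum_{k\le2N}R_k\Big)^2\lesssim Nb^{2-p}+(Nb^{1-p})^2=2b^2 .\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{osc}
\Big\|\max_{J\subset[1,2N],\ |J|\le\ell}\Big|\sum_{k\in J}A_k\Big|\Big\|_{L^2}\lesssim N^\alpha ,
\end{equation}
where $J$ runs over intervals. Here and below, the case $p=\infty$ follows by taking $p$ finite and arbitrarily large.

From now on $n=N/\ell$ and $\varepsilon_1=\varepsilon_0/8$. For the window $(N,2N]$, define $X=X^{(N)}$ by
\[
X_1=0,\qquad X_j=\sum_{k=N+(j-1)\ell+1}^{N+j\ell}A_k\quad(2\le j\le n).
\]
When $\gamma=1/2$, all the windows up to this one contain $o(\sqrt N)$ blocks in total. So in both cases Lemma~\ref{decouple} applies to these blocks with the gap $k=\ell$.

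\begin{proposition}\label{window}
There is a family $\zeta=\zeta^{(N)}=(\zeta_1,\dots,\zeta_n)$ of independent centered Gaussian vectors such that $\cW(\Psi X,\Psi\zeta)\lesssim N^\alpha$ and, for all $k\le n$,
\begin{equation}\label{covwindow}
\Big|\Cov\Big(\sum_{j\le k}\zeta_j\Big)-\Cov\Big(\sum_{j\le k}X_j\Big)\Big|\le C\ell .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be centered Gaussian with the covariance of $X$. We first prove that
\begin{equation}\label{samecov}
\cW(\Psi X,\Psi Z)\lesssim N^\alpha .
\end{equation}
Fix $\epsilon\in(0,1/2)$ and put $a=N^{\alpha+\epsilon}$. Using new copies $V_j$ of $V$, set
\[
\sigma_j=1_{\{|X_j+4V_j/\varepsilon_0|\le3a\}},\qquad\widetilde X_j=\sigma_jX_j-\E[\sigma_jX_j].
\]
Then $\widetilde X$ satisfies (M), since $|\sigma_jX_j|\le3a+4|V_j|/\varepsilon_0$. It also satisfies (D). Indeed, the functions $x_j\mapsto\PP(\sigma_j=s\mid X_j=x_j)$, $s\in\{0,1\}$, are $\varepsilon_0/4$-band-limited. So if $F$ is $\varepsilon_0/4$-band-limited and $|F|\le1$, then $\E[F(\widetilde X)\mid X=x]$ is an $\varepsilon_0/2$-band-limited function of $x$ bounded by $1$. Lemma~\ref{decouple} applies to it. By Proposition~\ref{core}, $\cW(\Psi\widetilde X,\Psi\widetilde Z)\lesssim a$, where $\widetilde Z$ is centered Gaussian with the covariance of $\widetilde X$.

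Write $X_j=\hat X_j+\check X_j$ according to Lemma~\ref{split}. Outside an event of negligible probability, $|\hat X_j|\le a$ and $4|V_j|/\varepsilon_0\le a$ for all $j$. When these bounds hold, $\sigma_j=0$ forces $|X_j|>2a$, and hence $|X_j|\le2|\check X_j|$. Using H\"older's inequality on the exceptional event, we get
\[
\Big\|\sum_j|X_j-\widetilde X_j|\Big\|_{L^2}\lesssim N^\alpha .
\]
Thus $\cW(\Psi X,\Psi\widetilde X)\lesssim N^\alpha$. Realize $(Z,\widetilde Z)$ as a Gaussian vector with the covariance of $(X,\widetilde X)$. Every coordinate of $\Psi(Z-\widetilde Z)$ then has standard deviation $\lesssim N^\alpha$, so $\cW(\Psi Z,\Psi\widetilde Z)\lesssim N^\alpha$. Since $\epsilon$ is arbitrary, \eqref{samecov} follows.

We pass to independent increments by a martingale approximation. Let $Z'_j=Z_j+g_j/N$, with independent standard Gaussian vectors $g_j$. Put
\[
T_k=\sum_{j\le k}Z'_j,\qquad R_k=\E[T_n-T_k\mid Z'_1,\dots,Z'_k],\qquad T_0=R_0=0 .
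\]
The process $T_k+R_k$ is a Gaussian martingale, so its increments $\zeta_k$ are independent. By~\eqref{decay}, $\|Z'_{k+1}\|_{L^2}\le C\sqrt\ell$, and the covariances of $T_n-T_{k+1}$ with $Z'_1,\dots,Z'_k$ are negligible. Since $\Cov(Z')\ge N^{-2}\mathrm{Id}$, the Gaussian regression formula gives $\|R_k\|_{L^2}\le C\sqrt\ell$. Therefore $\cW(\Psi Z,\Psi\zeta)\lesssim\sqrt\ell\lesssim N^\alpha$. Finally, $\Cov(T_k,R_k)=\Cov(T_k,T_n-T_k)$ is bounded by~\eqref{decay}. This yields~\eqref{covwindow}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}
For each power of two $N\ge N_0$, put $Y^{(N)}=\Psi X^{(N)}+W^{(N)}$, with independent noises as in~\eqref{smooth}. The first block of the window $(N,2N]$ is not used in $X^{(N)}$. By~\eqref{smooth} and Lemma~\ref{decouple}, the joint law of $(Y^{(N')})_{N'<N}$ and $Y^{(N)}$ is at negligible total variation distance from the product of the two marginals.

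Berbee's lemma~\cite{Ber} says the following. If the law of a pair $(U,Y)$ is at total variation distance $\beta$ from the product of its marginals, then one can use an independent uniform variable to construct a copy $\bar Y$ of $Y$, independent of $U$, with $\PP(\bar Y\ne Y)\le\beta$. Applying it successively, we obtain \emph{independent} copies $\bar Y^{(N)}$ of the $Y^{(N)}$ such that $\PP(\bar Y^{(N)}\ne Y^{(N)})$ is negligible. By H\"older's inequality, $|\bar Y^{(N)}-Y^{(N)}|_\infty$ is negligible in $L^2$.

Proposition~\ref{window} gives $\cW(\bar Y^{(N)},\Psi\zeta^{(N)})\lesssim N^\alpha$. Construct $\zeta^{(N)}$ from $\bar Y^{(N)}$ according to an optimal coupling, using independent randomness for each $N$. The families $\zeta^{(N)}$ are then independent, and
\[
\big\||\Psi(X^{(N)}-\zeta^{(N)})|_\infty\big\|_{L^2}\lesssim N^\alpha .
\]
Define $Z_{N+j\ell_N}=\zeta_j^{(N)}$, and $Z_k=0$ for all other $k$. Every initial segment of $\{1,\dots,n\}$ is a disjoint union of $O(\log N)$ dyadic intervals. Together with~\eqref{osc}, this gives
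\[
\Big\|\max_{N<k\le2N}\Big|\sum_{j=N+1}^k(A_j-Z_j)\Big|\Big\|_{L^2}\lesssim N^\alpha .
\]
Summing over the windows proves~\eqref{L2}. Chebyshev's inequality and the Borel--Cantelli lemma along the powers of $2$ then give~\eqref{as}.

By~\eqref{decay}, the covariances between different windows contribute $O(\log k)$ to $\Cov(S_k)$. Removing at most $2\ell_N$ summands from a window changes its covariance by $O(\ell_N)$. Since $\ell_N\lesssim N^{2\alpha}$, estimate~\eqref{cov} follows from~\eqref{covwindow}. \qed

\section{ASIP for random dynamical systems under abstract spectral conditions}\label{Random}

\subsection{Assumptions for a sequence of operators}
Let $\mathcal B$ be a complex Banach space and let $\nu\in\mathcal B^*$. Let $(h_j)$ be a bounded sequence in $\mathcal B$ with $\nu(h_j)=1$. Consider operators $\cL_j^z$ on $\mathcal B$, and write $\cL_j=\cL_j^0$. We assume the following.
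\begin{itemize}
\item[(S1)] The maps $z\mapsto\cL_j^z$ are analytic and uniformly bounded on a common neighborhood of $0$ in $\mathbb C^d$.
\item[(S2)] We have $\nu\circ\cL_j=\nu$ and $\cL_jh_j=h_{j+1}$. For all $j,k$ and $h\in\mathcal B$,
\[
\|\cL_{j+k-1}\cdots\cL_jh-\nu(h)h_{j+k}\|\le Ce^{-ck}\|h\| .
\]
\item[(S3)] For all $u\le v$ and all $t_u,\dots,t_v$ in a fixed neighborhood of $0$ in $\R^d$,
\[
\E\,e^{\ii\sum_{j=u}^vt_j\cdot A_j}=\nu\big(\cL_v^{\ii t_v}\cdots\cL_u^{\ii t_u}h_u\big).
\]
\end{itemize}

\begin{proposition}\label{spectral}
Conditions {\rm(S1)--(S3)} imply~\eqref{Hp}.
\end{proposition}

The proof adapts the sequential complex Ruelle--Perron--Frobenius theorem~\cite{HK,DoH} to power series with a separate variable for each time.

\begin{proof}
A band-limited function of block sums is a band-limited function of the summands. So we may assume that the blocks are single indices. Let them form the intervals $[u,v]$ and $[u',v']$, where $u'=v+k+1$.

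Consider power series in the variables $z_j\in\mathbb C^d$ with scalar, vector or operator coefficients. Equip them with the submultiplicative norm
\[
\Big\|\sum_\beta c_\beta z^\beta\Big\|_\tau=\sum_\beta\|c_\beta\|\tau^{|\beta|}.
\]
By Cauchy's estimates, $E_j=\cL_j^{z_j}-\cL_j$ satisfies $\|E_j\|_\tau\le C\tau$ for small $\tau$. All constants below are independent of $\tau,u,v,u',v'$.

Set $g_u=h_u$, and define recursively
\[
\lambda_j=1+\nu(E_jg_j),\qquad g_{j+1}=\lambda_j^{-1}\cL_j^{z_j}g_j .
\]
We claim that, for small $\tau$, these series are well defined, $\nu(g_j)=1$ and $\|g_j-h_j\|_\tau\le1$. Assume this up to the index $j$. Then $\|\lambda_j-1\|_\tau\le C\tau$, so $\lambda_j$ is invertible and $\nu(g_{j+1})=1$. For $i\le j$, the series $r_i=g_{i+1}-\cL_ig_i$ satisfies $\nu(r_i)=0$ and $\|r_i\|_\tau\le C\tau$. By (S2),
\[
\|g_{j+1}-h_{j+1}\|_\tau=\Big\|\sum_{i=u}^j\cL_j\cdots\cL_{i+1}r_i\Big\|_\tau\le C'\tau\le1 .
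\]
This proves the claim. Consequently $\cL_v^{z_v}\cdots\cL_u^{z_u}h_u=\phi\,g_{v+1}$, where the scalar series $\phi$ is obtained by applying $\nu$ to the left side.

We argue in the same way backwards. Set $\nu_{v'+1}=\nu$, and
\[
\lambda'_j=1+\nu_{j+1}(E_jh_j),\qquad\nu_j=(\lambda_j')^{-1}\nu_{j+1}\cL_j^{z_j}.
\]
Here $\nu_j(h_j)=1$, the series $r'_i=\nu_i-\nu_{i+1}\cL_i$ annihilates $h_i$, and
\[
\nu_j-\nu=\sum_{i=j}^{v'}r'_i\,\cL_{i-1}\cdots\cL_j .
\]
The same induction, using (S2), gives $\|\nu_j-\nu\|_\tau\le1$. Thus $\nu\cL_{v'}^{z_{v'}}\cdots\cL_{u'}^{z_{u'}}=\phi'\nu_{u'}$, where $\phi'$ is the value of the left side at $h_{u'}$.

By (S3), $\phi(\ii t)$ and $\phi'(\ii t)$ are the characteristic functions of the two groups of variables, for $|t_j|\le\tau$. Their joint characteristic function is the value at $z=\ii t$ of
\[
\phi\,\phi'\,\nu_{u'}\big(\cL_{u'-1}\cdots\cL_{v+1}g_{v+1}\big)=\phi\,\phi'\,(1+\varrho).
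\]
By (S2), $\varrho=\sum_\beta\varrho_\beta z^\beta$ satisfies $\|\varrho\|_\tau\le Ce^{-ck}$. If $F$ is a $\tau$-band-limited Schwartz function, Fourier inversion gives
\[
\Delta(F)=\sum_\beta\varrho_\beta\,\E\,\partial^\beta F(A_u,\dots,A_v,A'_{u'},\dots,A'_{v'}),
\]
where $A'$ is an independent copy of $A$. By Bernstein's inequality, $|\Delta(F)|\le Ce^{-ck}\|F\|_\infty$. For a general $\tau/2$-band-limited $F$, apply this to $F(x)\prod_j\chi(x_j/R)$ and let $R\to\infty$.
\end{proof}

\subsection{Almost sure invariance principle}
We use the framework of~\cite[Section 4]{DH}. Let $\sigma$ be a measure-preserving map of a probability space $\Omega$, and let $T_\omega:M\to M$ be maps of a compact manifold. Let $\mathcal B$ be a Banach space of distributions on $M$, on which $h\mapsto h(1)$ is continuous. Let $\mathcal O$ be a unital Banach algebra of functions on $M$ whose norm dominates a multiple of the supremum norm. We assume the following, with constants independent of $\omega$, for almost every $\omega$.
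\begin{itemize}
\item The transfer operators $(\cL_\omega h)(\varphi)=h(\varphi\circ T_\omega)$ are uniformly bounded on $\mathcal B$.
\item If $h(1)=0$, then $\|\cL_{\sigma^{n-1}\omega}\cdots\cL_\omega h\|\le Ce^{-cn}\|h\|$ for all $n$.
\item There are probability measures $\mu_\omega\in\mathcal B$ with $\|\mu_\omega\|\le C$ and $\cL_\omega\mu_\omega=\mu_{\sigma\omega}$.
\item The product $(g\cdot h)(\varphi)=h(g\varphi)$ is a bounded bilinear map $\mathcal O\times\mathcal B\to\mathcal B$.
\end{itemize}

\begin{theorem}\label{rds}
Let $g_\omega:M\to\R^d$ have components that are essentially bounded in $\mathcal O$, and suppose that $\int g_\omega\,d\mu_\omega=0$ for almost every $\omega$. Then, for almost every $\omega$, the sequence
\[
A_j=g_{\sigma^{j-1}\omega}\circ T_\omega^{j-1}\quad\text{on }(M,\mu_\omega)
\]
satisfies~\eqref{as}, \eqref{L2} and~\eqref{cov} with $\alpha=0$. In particular, the almost sure error is $o(n^\delta)$ for every $\delta>0$.
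\end{theorem}

\begin{proof}
Take $\nu(h)=h(1)$, $h_j=\mu_{\sigma^{j-1}\omega}$ and
\[
\cL_j^zh=\cL_{\sigma^{j-1}\omega}\big(e^{z\cdot g_{\sigma^{j-1}\omega}}\cdot h\big).
\]
The exponential series converges in $\mathcal O$, uniformly in $j$, which gives (S1). For (S2), apply the decay assumption to $h-\nu(h)h_j$. Identity (S3) follows by induction from the definitions of $\cL_\omega$ and of the product, as in~\cite[Lemmas 4.12 and 4.13]{DH}. The $A_j$ are centered and uniformly bounded. We conclude by Proposition~\ref{spectral} and Theorem~\ref{main} with $p=\infty$.
\end{proof}

The proof uses neither the ergodicity of $\sigma$ nor the existence of an asymptotic covariance matrix. It applies equally to a deterministic sequence of maps that satisfies the same bounds.

\section{Examples}\label{Examples}

\subsection{Random hyperbolic and expanding dynamics}
The assumptions of Theorem~\ref{rds} are verified in~\cite[Section 5]{DH} for the following three families, whose precise definitions are given there.
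\begin{itemize}
\item Random compositions of maps in a small $C^{r+1}$-neighborhood of a transitive Anosov diffeomorphism, $r>2$, with $C^r$ observables.
\item Small random perturbations of a mixing billiard map of the periodic Lorentz gas, with H\"older observables.
\item Uniformly expanding and covering random Lasota--Yorke maps, with observables of bounded variation.
\end{itemize}
In each case the quenched vector-valued ASIP holds with error $o(n^\delta)$ for every $\delta>0$.

\subsection{A sequence for which \eqref{H} is not enough}
We prove Theorem~\ref{counter}. The idea is to bias one linear statistic modulo $2\pi$. Its coefficients vary too often for~\eqref{H} to detect the bias. Their total variation is nevertheless so small that a small change of the partial sums cannot remove it.

\smallskip
\emph{Construction.}
Divide $\N$ into consecutive windows of lengths $K^8$, where $K$ runs through the powers of $2$ from some large $K_0$ on. Different windows will be independent. Divide the window of length $K^8$ into $K^2$ \emph{cells} of length $K^6$, and divide each cell into \emph{pieces} $J$ of length $K^2$. For $j$ in the $c$-th cell put
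\[
s_j=8K^{-1}\sqrt{\log K}+(-1)^cK^{-3}.
\]
Let $s_J$ and $x_J$ denote restrictions to $J$. For $x\in\R^{K^8}$ define
\[
\Phi(x)=\prod_J\big(e^{\ii s_J\cdot x_J}-e^{-|s_J|^2/2}\big).
\]
There are $K^6$ pieces, and $|s_J|^2\ge16\log K$. Hence
\begin{equation}\label{phase}
|\Phi(x)-e^{\ii s\cdot x}|\le(1+K^{-8})^{K^6}-1\le2K^{-2}.
\end{equation}
Let $\Gamma_0$ be the standard Gaussian measure on $\R^{K^8}$. Each factor of $\Phi$ has mean zero under $\Gamma_0$. So $(1+\frac12\operatorname{Im}\Phi)\,d\Gamma_0$ is a probability measure, and we take it as the law of $(A_j)$ on the window. Any set of coordinates that avoids a whole piece is standard Gaussian. In particular, the $A_j$ are pairwise independent standard normal variables.

\smallskip
\emph{Condition~\eqref{H}.}
The characteristic function of the window differs from $e^{-|t|^2/2}$ by at most $|\Theta(t)|+|\Theta(-t)|$, where
\[
\Theta(t)=\int\Phi(x)e^{\ii t\cdot x}\,d\Gamma_0(x)=\prod_J\big(e^{-|s_J+t_J|^2/2}-e^{-|s_J|^2/2-|t_J|^2/2}\big).
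\]
We make two observations. First, $\Theta(t)=0$ if $t$ vanishes on a piece. Second,
\begin{equation}\label{steps}
|\Theta(t)|\le e^{-K^2/8}\quad\text{if $t$ changes its value at most $K^2/4$ times.}
\end{equation}
To see this, group the cells into $K^2/2$ consecutive pairs. The vector $t$ is constant on at least $K^2/4$ of the pairs. On one cell of each such pair we have $|s_j+t_j|\ge K^{-3}$, and $|s_j|\ge K^{-3}$ holds everywhere. The factor of $\Theta(t)$ indexed by $J$ has modulus at most
\[
\exp\big(-\tfrac12\min(|s_J+t_J|^2,|s_J|^2)\big)\le1 .
\]
So each of these cells contributes at most $e^{-1/2}$ to the product, which proves~\eqref{steps}.

Now consider the quantity $\Delta$ in~\eqref{H}. Let $t^-$ and $t^+$ be the sequences of coefficients of the $A_\ell$ before and after the gap, extended by zero. Each of $t^-$, $t^+$ and $t^-+t^+$ changes its value at most $2(n+m)$ times. By independence, $\Delta=0$ unless some window meets both sides of the gap. There is at most one such window, and $|\Delta|$ is bounded by the corresponding quantity for that window. Let its length be $K^8$. There are three cases.
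\begin{itemize}
\item If $k\ge2K^2$, the gap contains a piece. Then $\Delta=0$ by the first observation.
\item If $k<2K^2$ and $n+m\le K^2/8$, then~\eqref{steps} gives $|\Delta|\le Ce^{-K^2/8}\le Ce^{-k/16}$.
\item If $k<2K^2$ and $n+m>K^2/8$, then $|\Delta|\le2\le2e^{n+m}e^{-k/16}$.
\end{itemize}
Thus~\eqref{H} holds with $c=1/16$ and any $\varepsilon_0$.

\smallskip
\emph{The lower bound.}
Write $s\cdot A$ for the sum of $s_jA_j$ over the window of length $K^8$. By~\eqref{phase}, as $K\to\infty$,
\[
\E\sin(s\cdot A)=\frac12\int\sin^2(s\cdot x)\,d\Gamma_0(x)+O(K^{-2})\longrightarrow\frac14 .
\]
For any centered Gaussian sequence $(Z_j)$, symmetry gives $\E\sin(s\cdot Z)=0$. The window lies in $[1,2K^8]$, and the total variation of $s$ on it is at most $2K^{-1}$. Summation by parts therefore gives
\[
|s\cdot A-s\cdot Z|\le\frac{C\sqrt{\log K}}K\,\max_{k\le2K^8}\Big|S_k-\sum_{j\le k}Z_j\Big| .
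\]
If some coupling had error $o(n^{1/8}(\log n)^{-1/2})$, the right side would tend to $0$ almost surely. Dominated convergence would then give $1/4=0$. This contradiction proves Theorem~\ref{counter}. \qed

\end{document}
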